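\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Coextensions and co-$H$-maps]{Coextensions and Co-$H$-maps to the Suspended Projective Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wu's theorem that $S^3\{2\}$ is a retract of the universal cover of the fibre of the Hopf map of $\Sigma\RP^2$. The co-$H$-map required is a coextension for the pair $(\RP^3,\RP^2)$.
\end{abstract}

\maketitle

\section{Introduction}

A map $f\colon\Sigma Y\to Z$ to a co-$H$-space is a co-$H$-map if $\mu'\circ f\simeq(f\vee f)\circ\mu'$, where $\mu'$ denotes the comultiplications. The cofibre of such a map is a co-$H$-space, and Berstein and Hilton~\cite{BH} used this at odd primes to find co-$H$-spaces that are not suspensions. At the prime $2$, Wu~\cite{Wu} answered a question of Harper by finding infinitely many examples of the form $\Sigma\RP^2\cup e^n$. In this article we give a simpler proof of the theorem which produces his attaching maps.

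The obstruction to being a co-$H$-map is the Hopf map
$$
H\colon\Omega Z\longrightarrow\Omega\Sigma(\Omega Z\wedge\Omega Z),
$$
recalled in Section~\ref{sec2}. If $F_H(Z)$ is its homotopy fibre, then $f$ is a co-$H$-map exactly when the adjoint $f'\colon Y\to\Omega Z$ lifts to $F_H(Z)$.

Take $Z=P^3(2)=\Sigma\RP^2$, with the suspension comultiplication. Let $j\colon\RP^2\to\RP^3=SO(3)$ be the inclusion, and let $\kappa\colon P^3(2)\to BSO(3)$ be its adjoint. Write $A\la n\ra$ for the $n$-connected cover of $A$. On universal covers, $\Omega\kappa\colon\Omega P^3(2)\to SO(3)$ induces a map
$$
\partial\colon\Omega(P^3(2)\la2\ra)\longrightarrow S^3 .
$$
This is the connecting map $\partial$ of~\cite{Wu}. Let $S^3\{2\}$ be the homotopy fibre of the degree $2$ self-map of $S^3$, which we take to be the squaring map of the unit quaternions.

\begin{thm}[Wu {\cite[Theorem 1.1]{Wu}}]\label{main}
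Let $d$ denote the composite
$$
F_H(P^3(2))\la1\ra\longrightarrow\Omega(P^3(2)\la2\ra)\xrightarrow{\ \partial\ }S^3 .
$$
\begin{enumerate}
\item[1)] The map $d$ has a lifting $\theta\colon F_H(P^3(2))\la1\ra\to S^3\{2\}$.
\item[2)] Every such lifting has a right homotopy inverse. In particular, $S^3\{2\}$ is a retract of $F_H(P^3(2))\la1\ra$.
\end{enumerate}
\end{thm}

We deduce this from a general way of making co-$H$-maps.

\begin{thm}\label{general}
Let $j\colon X\to K$ be an inclusion of connected $CW$-complexes, with pinch map $p\colon K\to K/X$. Assume that
$$
\id\wedge j\colon\Sigma X\wedge X\longrightarrow\Sigma X\wedge K
$$
has a left homotopy inverse. Then for every $g\colon Y\to K$ with $p\circ g\simeq\ast$ there is a co-$H$-map $f\colon\Sigma Y\to\Sigma X$ with $\Sigma j\circ f\simeq\Sigma g$.
\end{thm}

The pair $(\RP^3,\RP^2)$ satisfies the hypothesis, and its pinch map lifts the squaring map of $SO(3)$. This gives the following statement, which for simply connected $Y$ is~\cite[Corollary 1.2]{Wu}. Here $g^2$ denotes the pointwise square.

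\begin{cor}\label{square}
Let $Y$ be connected. A map $g\colon Y\to SO(3)$ is homotopic to $\Omega\kappa\circ f'$ for some co-$H$-map $f\colon\Sigma Y\to P^3(2)$ if and only if $g^2\simeq\ast$.
\end{cor}

The two implications of the corollary yield the two parts of Theorem~\ref{main}.

The difficulty lies in part~2). Wu evaluates the Hopf map on products of James filtrations by commutator calculations in modified Cohen groups, and passes to the limit. He shows separately, by computing homotopy groups and a Hurewicz kernel, that a certain map $\Sigma^2\RP^2\to P^3(2)$ is a co-$H$-map. He then combines these results by means of the action of $\Omega S^3$ on $S^3\{2\}$ and a suspension splitting of $S^3\{2\}$. Our proof needs none of these steps. The map $f$ of Theorem~\ref{general} is a coextension in the sense of Toda~\cite{Toda}. It respects the coaction of a mapping cone by construction, so its Hopf invariant vanishes once one of the two copies of $X$ is enlarged to $K$. The hypothesis ensures that this enlargement loses no information.

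Several ingredients come from earlier work. The null homotopy in Lemma~\ref{smash} was found by Wu~\cite[proof of Lemma 3.3]{Wu}; we prove it differently, without computing homotopy groups of Moore spaces. Wu also carries a retraction through the James splitting, as we do in Lemma~\ref{loops}, though for another purpose~\cite[Proposition 4.4]{Wu}. Our argument for part~1) is essentially his, and Lemma~\ref{self} is a form of the atomicity of $S^3\{2\}$ which he quotes. The closest antecedent of Theorem~\ref{general} known to us is due to Gray~\cite{Gray}; see also~\cite[Section 4]{Gray2}. He models the fibre of a pinch map $X\cup CA\to\Sigma A$ by a relative James construction, on which the second James--Hopf invariant factors through $\Omega\Sigma(X\wedge A)$. We do not use that model, nor any result of~\cite{Wu}.

Spaces are pointed and have the homotopy type of $CW$-complexes; maps and homotopies are pointed. The groups $[\Sigma Y,A]$ are written additively, although they need not be abelian. We write $A^{(n)}$ for the $n$-fold smash power and $J(A)$ for the James construction. From James~\cite{James} we use the equivalences
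\begin{equation}\label{james}
J(A)\simeq\Omega\Sigma A,\qquad \Sigma\Omega\Sigma A\simeq\bigvee_{n\geq1}\Sigma A^{(n)},
\end{equation}
which hold naturally for connected $A$.

Section~\ref{sec2} contains the definition of the Hopf map and three lemmas. The theorems and the corollary are proved in Section~\ref{sec3}.

\section{Preliminary Lemmas}\label{sec2}

\subsection{The Hopf Invariant}
For connected $U$ and $V$ there is a natural fibre sequence~\cite{Ganea}
$$
\Sigma\Omega U\wedge\Omega V\xrightarrow{\ \phi\ }U\vee V\longrightarrow U\times V .
$$
The second map has a cross-section after looping. Hence
\begin{equation}\label{exact}
0\to[\Sigma Y,\Sigma\Omega U\wedge\Omega V]\xrightarrow{\phi_*}[\Sigma Y,U\vee V]\to[\Sigma Y,U\times V]\to0
\end{equation}
is exact. Given $f\colon\Sigma Y\to Z$ with $Z$ a connected co-$H$-space, both $\mu'\circ f$ and $(f\vee f)\circ\mu'$ project to $(f,f)$ in $Z\times Z$. So there is a unique class $H(f)\in[\Sigma Y,\Sigma\Omega Z\wedge\Omega Z]$ with
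\begin{equation}\label{hopf}
\phi_*H(f)=[\mu'\circ f]-[(f\vee f)\circ\mu'] .
\end{equation}
The Hopf map $H$ is the adjoint of this class when $f$ is the evaluation $\Sigma\Omega Z\to Z$. By naturality in $Y$, the adjoint of $H(f)$ is $H\circ f'$ for every $f$. Thus $f$ is a co-$H$-map if and only if $H(f)=0$, and this holds if and only if $f'$ lifts to $F_H(Z)$.

\begin{lem}\label{loops}
Under the hypothesis of Theorem~\ref{general}, the map
$$
\id\wedge\Omega\Sigma j\colon\Sigma\Omega\Sigma X\wedge\Omega\Sigma X\longrightarrow\Sigma\Omega\Sigma X\wedge\Omega\Sigma K
$$
has a left homotopy inverse.
\end{lem}

\begin{proof}
Applying~\eqref{james} to each factor in turn identifies this map with the wedge, over $m,n\geq1$, of the maps
$$
\id\wedge j^{(n)}\colon\Sigma X^{(m)}\wedge X^{(n)}\longrightarrow\Sigma X^{(m)}\wedge K^{(n)} .
$$
Write $\id\wedge j^{(n)}$ as a composite of $n$ maps, each changing one factor from $X$ to $K$. Since $m\geq1$, each of these is, up to the order of the factors, the smash product of $\Sigma X\wedge X\to\Sigma X\wedge K$ with an identity map. Each therefore has a left homotopy inverse.
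\end{proof}

\subsection{The Pair $(\RP^3,\RP^2)$}

\begin{lem}\label{smash}
The map $\id\wedge j\colon\Sigma\RP^2\wedge\RP^2\to\Sigma\RP^2\wedge\RP^3$ has a left homotopy inverse.
\end{lem}

\begin{proof}
Let $q\colon S^2\to\RP^2$ attach the top cell of $\RP^3$, and put $W=\Sigma\RP^2\wedge\RP^2$. The map in question is the inclusion of $W$ in the mapping cone of
$$
u=\id\wedge q\colon\Sigma\RP^2\wedge S^2\longrightarrow W,
$$
so it is enough to prove that $u\simeq\ast$.

The Lie group $\RP^3$ is parallelizable, so it embeds in some $\R^{N+3}$ with trivial normal bundle. The Pontryagin--Thom collapse gives a map $S^{N+3}\to\Sigma^N\RP^3$ of degree $\pm1$ on the top cell. Hence $q$ is stably null homotopic. As $\Sigma^2\RP^2$ is $2$-connected, $\pi_4(\Sigma^2\RP^2)$ is stable by the Freudenthal theorem. Thus $\Sigma^2q\simeq\ast$, and so $\Sigma u\simeq\ast$.

It follows that $u$ is null homotopic in $J(W)$. Its domain has dimension $5$, so it is null homotopic in the $6$-skeleton of $J(W)$. The cells of $W$ other than the base point have dimensions $3,4,4,5$. This skeleton is therefore
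$$
W\cup_{S^3}J_2(S^3),
$$
where $J_2(S^3)$ consists of the words of length at most two in the bottom cell. Multiplication of quaternions retracts $J_2(S^3)$ onto $S^3$, and hence retracts the skeleton onto $W$. So $u\simeq\ast$.
\end{proof}

\subsection{Self-maps of $S^3\{2\}$}
Let $e\colon S^3\{2\}\to S^3$ be the canonical map, and let $y\in H^3(S^3\{2\};\Z/2)$ be the image of the generator of $H^3(S^3;\Z/2)$.

\begin{lem}\label{self}
A self-map $h$ of $S^3\{2\}$ with $h^*y=y$ is a homotopy equivalence.
\end{lem}

\begin{proof}
The fibration $\Omega S^3\to S^3\{2\}\to S^3$ is pulled back from the path fibration by a map of degree $2$. In its integral homology Serre spectral sequence, each differential $E^3_{3,2k}\to E^3_{0,2k+2}$, $k\geq0$, is therefore twice an isomorphism $\Z\to\Z$. So the reduced integral homology of $S^3\{2\}$ is $\Z/2$ in positive even degrees and zero otherwise, and the mod~$2$ spectral sequence collapses. These two facts show, respectively, that the Bockstein $\beta$ and multiplication by $y$ are isomorphisms
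$$
H^{2k+2}\xrightarrow{\ \beta\ }H^{2k+3}\xleftarrow{\ y\ }H^{2k}\qquad(k\geq0)
$$
in the mod~$2$ cohomology of $S^3\{2\}$. Both commute with $h^*$. Starting from $H^0$, we find by induction that $h^*$ is the identity on every $H^{2k}$. Then $h$ is an integral homology isomorphism. Since $S^3\{2\}$ is simply connected, Whitehead's theorem applies.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec3}

\subsection{Coextensions}
For a map $v\colon A\to B$, let $C_v=B\cup_vCA$ be the reduced mapping cone. Collapsing the middle slice of $CA$ gives the coaction
$$
c_v\colon C_v\longrightarrow C_v\vee\Sigma A .
$$
It is natural for strictly commutative squares, and it is the comultiplication of $\Sigma A$ when $B$ is a point.

\begin{proof}[Proof of Theorem~\ref{general}]
We may take $Y$ to be a $CW$-complex. Let $\iota\colon Y\to CY$ be the inclusion. A null homotopy $G$ of $p\circ g$ gives a strictly commutative diagram
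$$
\begin{CD}
Y @= Y @>{g}>> K @<{j}<< X\\
@VVV @VV{\iota}V @VV{p}V @VVV\\
\ast @<<< CY @>{G}>> K/X @<<< \ast
\end{CD}
$$
On the mapping cones of the columns we obtain maps
$$
\Sigma Y\xleftarrow{\ a\ }C_\iota\xrightarrow{\ b\ }C_p\xleftarrow{\ k\ }\Sigma X .
$$
The map $a$ collapses a contractible subcomplex. The map $k$ is the inclusion $CX/X\to CK/X$, and $CX$ is a strong deformation retract of $CK$. So $a$ and $k$ are homotopy equivalences, and we define
$$
f=k^{-1}\circ b\circ a^{-1}\colon\Sigma Y\longrightarrow\Sigma X .
$$
Naturality of the coaction for the three squares says that
$$
\mu'a=(a\vee\id)c_\iota,\qquad c_pb=(b\vee\Sigma g)c_\iota,\qquad c_pk=(k\vee\Sigma j)\mu' .
$$
Together these give
\begin{equation}\label{coaction}
(\id\vee\Sigma j)\circ\mu'\circ f\simeq(f\vee\Sigma g)\circ\mu'\colon\Sigma Y\longrightarrow\Sigma X\vee\Sigma K .
\end{equation}
Projecting to $\Sigma K$, we get $\Sigma j\circ f\simeq\Sigma g$.

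The right side of~\eqref{coaction} is thus homotopic to $(\id\vee\Sigma j)\circ(f\vee f)\circ\mu'$. By~\eqref{hopf} and the naturality of $\phi$,
$$
\phi_*(\id\wedge\Omega\Sigma j)_*H(f)=(\id\vee\Sigma j)_*\phi_*H(f)=0 .
$$
Now $\phi_*$ is injective by~\eqref{exact}, and $(\id\wedge\Omega\Sigma j)_*$ is injective by Lemma~\ref{loops}. Hence $H(f)=0$, and $f$ is a co-$H$-map.
\end{proof}

\subsection{Proofs of Corollary~\ref{square} and Theorem~\ref{main}}
Let $\pi\colon S^3\to SO(3)=S^3/\{\pm1\}$ be the covering homomorphism. Lifting homotopies shows that $\pi_*\colon[Y,S^3]\to[Y,SO(3)]$ is injective for connected $Y$.

\begin{proof}[Proof of Corollary~\ref{square}]
Define $\sigma\colon SO(3)\to S^3$ by $\sigma(\pm x)=x^2$. Both $\pi$ and $\sigma\circ\pi$ have degree $2$, so $\sigma$ has degree $1$. By Hopf's degree theorem, $\sigma$ is homotopic to the pinch map $p\colon\RP^3\to\RP^3/\RP^2=S^3$, suitably oriented. Since $g^2=\pi\circ\sigma\circ g$, we have
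\begin{equation}\label{pinch}
g^2\simeq\ast\quad\Longleftrightarrow\quad p\circ g\simeq\ast .
\end{equation}
In particular $j^2\simeq\ast$, that is, $2[\kappa]=0$.

Let $\bar\kappa\colon\Sigma SO(3)\to BSO(3)$ be adjoint to the identity, so that $\kappa=\bar\kappa\circ\Sigma j$. Under the group isomorphism $[Y,SO(3)]\cong[\Sigma Y,BSO(3)]$, the map $g$ corresponds to $\bar\kappa\circ\Sigma g$, and $\Omega\kappa\circ f'$ corresponds to $\kappa\circ f$.

If $f$ is a co-$H$-map, then $f^*\colon[P^3(2),BSO(3)]\to[\Sigma Y,BSO(3)]$ is a homomorphism. So $2[\kappa\circ f]=0$, which means that $(\Omega\kappa\circ f')^2\simeq\ast$.

Conversely, let $g^2\simeq\ast$. By~\eqref{pinch} and Lemma~\ref{smash}, Theorem~\ref{general} provides a co-$H$-map $f$ with $\Sigma j\circ f\simeq\Sigma g$. Composing with $\bar\kappa$ gives $\kappa\circ f\simeq\bar\kappa\circ\Sigma g$, and so $\Omega\kappa\circ f'\simeq g$.
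\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $F=F_H(P^3(2))\la1\ra$, and let $\lambda\colon F\to\Omega P^3(2)$ be the canonical map. The definition of $\partial$ gives $\pi\circ d\simeq\Omega\kappa\circ\lambda$.

\noindent 1). The map $\lambda$ factors through $F_H(P^3(2))$, so it is adjoint to a co-$H$-map. By Corollary~\ref{square}, $\pi\circ d^2=(\pi\circ d)^2$ is null homotopic. Hence $d^2\simeq\ast$, and $d$ lifts to $S^3\{2\}$.

\noindent 2). Since $e^2\simeq\ast$, Corollary~\ref{square} applies to $g=\pi\circ e$. It gives a co-$H$-map $f\colon\Sigma S^3\{2\}\to P^3(2)$ with $\Omega\kappa\circ f'\simeq\pi\circ e$. The adjoint $f'$ lifts to $F_H(P^3(2))$ and, as $S^3\{2\}$ is simply connected, further to a map $s\colon S^3\{2\}\to F$. Then $\pi\circ d\circ s\simeq\pi\circ e$, so $d\circ s\simeq e$.

Let $\theta$ be any lifting of $d$. Then $e\circ\theta\circ s\simeq e$, so $\theta\circ s$ fixes $y$ and is a homotopy equivalence by Lemma~\ref{self}. The map $s\circ(\theta\circ s)^{-1}$ is a right homotopy inverse of $\theta$.
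\end{proof}

\noindent{\bf Note.} We have not localized, whereas~\cite{Wu} works at the prime $2$. The spaces $P^3(2)$, $F$ and $S^3\{2\}$ are already $2$-local. If $\theta$ is only required to lift $d$ after $S^3$ is localized, then $\theta\circ s$ still fixes the mod~$2$ class $y$. So the proof covers the $2$-local statement as well.

\end{document}
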